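# Counting Jacobi zeros: an elementary proof of the Dette–Studden limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dette and Studden found the limit distribution of the rescaled zeros of the Jacobi polynomials $P_n^{(\alpha_n,\beta_n)}$, with no restriction on the growth of the parameters. We show that their formula is already correct before the limit is taken, up to fewer than three zeros, for all $n\ge2$ and $\alpha,\beta>-1$. The proof is a count. An explicit density has total mass greater than $n-2$, and each of the $n+1$ intervals cut out by the zeros has mass at most $1$. The limit theorem follows by rescaling. Only the Jacobi differential equation and real calculus are used.

## 1. Introduction

### The theorem

For $\alpha,\beta>-1$, the Jacobi polynomial $y=P_n^{(\alpha,\beta)}$ has degree $n$ and satisfies [15, (4.2.1)]

$$
(1-x^2)y''+\bigl(\beta-\alpha-(\alpha+\beta+2)x\bigr)y'+n(n+\alpha+\beta+1)y=0. \tag{1}
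$$

Let $N_n^{(\alpha,\beta)}(x)$ be the number of its zeros in $(-\infty,x]$.

For $\mathbf p=(a_1,a_2,b_1,b_2)\in\mathbb R^2\times(0,\infty)^2$, put

$$
R_{\mathbf p}(x)=4b_2-(x-a_2)^2,\qquad
\Delta_{\mathbf p}(x)=b_2(x-a_1)^2-b_1(x-a_1)(x-a_2)+b_1^2 .
$$

Completing the square gives

$$
4b_2\Delta_{\mathbf p}=\bigl(2b_2(x-a_1)-b_1(x-a_2)\bigr)^2+b_1^2R_{\mathbf p}\ \ge\ b_1^2R_{\mathbf p}. \tag{2}
$$

So we may define

$$
f_{\mathbf p}=\frac{b_1\sqrt{R_{\mathbf p}}}{2\pi\Delta_{\mathbf p}}\ \text{ where }R_{\mathbf p}>0,\qquad
f_{\mathbf p}=0\ \text{ elsewhere},\qquad
F_{\mathbf p}(x)=\int_{-\infty}^x f_{\mathbf p}.
$$

This is the density $f^{(a_1,a_2,b_1,b_2)}$ of [4], where the denominator is written in expanded form. The main theorem of that paper is the following.

**Theorem 1** (Dette and Studden [4, Theorem 2.2]). *Let $\alpha_n,\beta_n>-1$, $\delta_n>0$ and $\varepsilon_n\in\mathbb R$, and write $S_n=2n+\alpha_n+\beta_n$. Suppose that*

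$$
\frac1{\delta_n}\Bigl(\frac{n+\beta_n}{S_n}-\varepsilon_n\Bigr)\to\frac{a_1}2,\qquad
\frac1{\delta_n}\Bigl(\frac{n(n+\alpha_n)+(n+\beta_n)(n+\alpha_n+\beta_n)}{S_n^2}-\varepsilon_n\Bigr)\to\frac{a_2}2,
$$

$$
\frac{n(n+\alpha_n)(n+\beta_n)}{\delta_n^2S_n^3}\to\frac{b_1}4,\qquad
\frac{n(n+\alpha_n)(n+\beta_n)(n+\alpha_n+\beta_n)}{\delta_n^2S_n^4}\to\frac{b_2}4,
$$

*where $b_1,b_2>0$. Then, with $\mathbf p=(a_1,a_2,b_1,b_2)$,*

$$
\frac1n\,N_n^{(\alpha_n,\beta_n)}(\delta_n\xi+2\varepsilon_n-1)\longrightarrow F_{\mathbf p}(\xi)\qquad\text{for every }\xi\in\mathbb R .
$$

### Earlier proofs

Gawronski and Shawyer [8] had treated linearly growing parameters by strong asymptotics. The proof in [4] starts from a characterization, proved in [3], of the uniform distribution on the zeros. It then uses continued fractions, the method of moments, a theorem of Nevai, and Stieltjes inversion.

Faldey and Gawronski [6] derived the limit laws from the differential equation. This is the shortest earlier route that I know. In its standard form, it turns (1) into a Riccati equation for the Stieltjes transform of the zeros, and a compactness argument gives a quadratic equation in the limit. One must then select the branch, invert the transform, and check that no mass is lost at infinity or sits in atoms.

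Kuijlaars and Van Assche [11] proved a general theorem on varying recurrence coefficients. It expresses such limits as averages of arcsine laws, which must then be evaluated. More recent derivations of special cases use moment recursions [1], finite free convolution [13], or asymptotics of the coefficients [10, 16].

### What is new

We deduce Theorem 1 from an inequality for a single polynomial. Fix $n\ge2$ and $\alpha,\beta>-1$, and set

$$
S=2n+\alpha+\beta,\qquad \lambda=\frac{\beta-\alpha}{S},\qquad \mu=\frac{\beta+\alpha}{S}.
$$

Then

$$
\frac{1-\lambda}2=\frac{n+\alpha}S,\quad
\frac{1+\lambda}2=\frac{n+\beta}S,\quad
\frac{1-\mu}2=\frac nS,\quad
\frac{1+\mu}2=\frac{n+\alpha+\beta}S, \tag{3}
$$

so $|\lambda|,|\mu|<1$. Write $t^-=\max(-t,0)$ and define

$$
\mathbf q=(A_1,A_2,B_1,B_2)=\Bigl(\lambda,\ \ \lambda\mu,\ \ \tfrac12(1-\lambda^2)(1-\mu),\ \ \tfrac14(1-\lambda^2)(1-\mu^2)\Bigr).
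$$

**Theorem 2.** *For all $n\ge2$, $\alpha,\beta>-1$ and $x\in\mathbb R$,*

$$
-1\ \le\ N_n^{(\alpha,\beta)}(x)-nF_{\mathbf q}(x)\ \le\ 1+\alpha^-+\beta^-\ <\ 3 .
$$

The four hypotheses of Theorem 1 say exactly that $\mathbf q$, after rescaling, tends to $\mathbf p$.

To my knowledge, Theorem 2 and the resulting proof of Theorem 1 are new. The proof is simpler than those above in a concrete sense. It needs no transforms, moments, complex variables or subsequences. No limit measure has to be identified, and all growth regimes are handled at once. About $P_n^{(\alpha,\beta)}$ we use only equation (1) and the fact that it has at most $n$ zeros.

The comparison device in the proof is classical. Moak, Saff and Varga [14] used Sturm comparison for the extreme zeros and for the denseness of the zeros. The Liouville–Green (WKB) approximation has been used to compute limiting densities, for example in [9]. Bounds on the phase integral between consecutive zeros go back to Makai [12], and Sturm comparison with a Liouville–Green function is applied to Bessel zeros in [7]. The point here is that a *one-sided* comparison suffices, because the exact total mass supplies the other side.

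Sections 2 and 3 contain the whole proof. Section 4 gives some by-products.

## 2. Proof of Theorem 2

### Step 1. The density

Write $R=R_{\mathbf q}$ and $\rho=nf_{\mathbf q}$. We have

$$
R(x)=(1-\lambda^2)(1-\mu^2)-(x-\lambda\mu)^2=(1-\mu^2)(1-x^2)-(\lambda-\mu x)^2, \tag{4}
$$

since both expressions equal $1-\lambda^2-\mu^2-x^2+2\lambda\mu x$. The first shows that $R$ has two real roots $r_-<r_+$. The second shows that they lie in $[-1,1]$. Also

$$
\frac{\Delta_{\mathbf q}(x)}{B_1}
=\frac{1+\mu}2(x-\lambda)^2-(x-\lambda)(x-\lambda\mu)+\frac{1-\mu}2(1-\lambda^2)
=\frac{1-\mu}2(1-x^2). \tag{5}
$$

Since $(1-\mu)/2=n/S$, it follows that

$$
\rho(x)=\frac{S\sqrt{R(x)}}{2\pi(1-x^2)}\qquad(r_-<x<r_+).
$$

Call $\int_I\rho$ the *mass* of an interval $I$.

### Step 2. The total mass is $n-\alpha^--\beta^-$

We use the elementary integral

$$
\int_{-\ell}^{\ell}\frac{\sqrt{\ell^2-t^2}}{z-t}\,dt
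=\int_0^\pi\Bigl(z+\ell\cos\varphi-\frac{z^2-\ell^2}{z-\ell\cos\varphi}\Bigr)d\varphi
=\pi\bigl(z-\sqrt{z^2-\ell^2}\bigr)\qquad(z\ge\ell>0).
$$

Take $\ell=2\sqrt{B_2}$, $t=\pm(x-\lambda\mu)$ and $z=1\mp\lambda\mu$. By (4), $z^2-\ell^2=-R(\pm1)=(\lambda\mp\mu)^2$. Hence

$$
\int_{\mathbb R}\rho=\frac S{4\pi}\sum_\pm\int_{r_-}^{r_+}\frac{\sqrt{R}}{1\mp x}\,dx
=\frac S4\bigl(2-|\lambda-\mu|-|\lambda+\mu|\bigr)
=\frac{S-|\alpha|-|\beta|}2=n-\alpha^--\beta^- .
$$

### Step 3. An open interval without zeros has mass at most 1

On $(-1,1)$ put

$$
D=(1-x^2)\frac d{dx},\qquad g=(1-x)^{\alpha/2}(1+x)^{\beta/2},\qquad h=\frac{Dg}g=\frac S2(\lambda-\mu x).
$$

Multiplied by $1-x^2$, equation (1) reads $D^2y+2hDy+n(n+\alpha+\beta+1)(1-x^2)y=0$. So $u=gy$ satisfies $D^2u+Qu=0$, where

$$
Q=n(n+\alpha+\beta+1)(1-x^2)-h^2-Dh=\frac{S^2}4R+\frac S2(1-x^2). \tag{6}
$$

The last equality uses (4), together with $n(n+\alpha+\beta)=\frac14S^2(1-\mu^2)$ and $Dh=-\frac12(\alpha+\beta)(1-x^2)$.

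Suppose that an open interval without zeros of $y$ has mass greater than $1$. Then it contains an interval $[c,d]\subset(r_-,r_+)$ of mass exactly $1$. We may assume that $u>0$ on $[c,d]$. On this interval put

$$
\theta(x)=\pi\int_c^x\rho,\qquad w=R^{-1/4},\qquad v=w\sin\theta .
$$

The angle $\theta$ increases from $0$ to $\pi$, and $D\theta=\frac S2\sqrt R$. Since $w^2D\theta$ is constant, the cosine terms in $D^2v$ cancel, leaving

$$
D^2v=\Bigl(\frac{D^2w}w-\frac{S^2}4R\Bigr)v .
$$

Now $R=(r_+-x)(x-r_-)$ and $D\log|x-r|=\dfrac{1-r^2}{x-r}-x-r$. As $|r_\pm|\le1$, we obtain

$$
\frac{D^2w}w\ \ge\ D^2\log w=\frac{1-x^2}4\sum_\pm\Bigl(1+\frac{1-r_\pm^2}{(x-r_\pm)^2}\Bigr)>0 .
$$

The Wronskian $W=uDv-vDu$ is therefore increasing, because by (6)

$$
DW=uv\Bigl(\frac{D^2w}w+\frac S2(1-x^2)\Bigr)>0\qquad\text{on }(c,d). \tag{7}
$$

But at both endpoints $v=0$ and $W=uw\,(D\theta)\cos\theta$. Thus $W(c)>0>W(d)$, a contradiction.

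### Step 4. The count

Let $k=N_n^{(\alpha,\beta)}(x)$. The zeros cut $(-\infty,x)$ into at most $k+1$ open intervals, and $(x,\infty)$ into at most $n-k+1$. By Steps 2 and 3,

$$
nF_{\mathbf q}(x)\le k+1,\qquad n-\alpha^--\beta^--nF_{\mathbf q}(x)\le n-k+1 .
$$

These are the two inequalities of Theorem 2. ∎

## 3. Proof of Theorem 1

We need two properties of $F_{\mathbf p}$.

**Scaling.** For $\delta>0$ and $m\in\mathbb R$, let

$$
\mathbf p'=\Bigl(\frac{a_1-m}\delta,\ \frac{a_2-m}\delta,\ \frac{b_1}{\delta^2},\ \frac{b_2}{\delta^2}\Bigr).
$$

Then $R_{\mathbf p}(\delta\xi+m)=\delta^2R_{\mathbf p'}(\xi)$ and $\Delta_{\mathbf p}(\delta\xi+m)=\delta^4\Delta_{\mathbf p'}(\xi)$. Hence $F_{\mathbf p}(\delta\xi+m)=F_{\mathbf p'}(\xi)$.

**Continuity.** For fixed $\xi$, the value $F_{\mathbf p}(\xi)$ is continuous in $\mathbf p$. To see this, substitute $x=a_2+2\sqrt{b_2}\sin\varphi$ with $|\varphi|<\pi/2$. The upper limit of integration, taken in $[-\pi/2,\pi/2]$, depends continuously on $\mathbf p$. The integrand becomes $b_1R_{\mathbf p}/(2\pi\Delta_{\mathbf p})$. By (2), it is continuous in $\mathbf p$ for each $\varphi$ and lies between $0$ and $2b_2/(\pi b_1)$. So bounded convergence applies.

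Now put $m_n=2\varepsilon_n-1$. Form $\mathbf q$ from $(n,\alpha_n,\beta_n)$, and let

$$
\mathbf p_n=\Bigl(\frac{A_1-m_n}{\delta_n},\ \frac{A_2-m_n}{\delta_n},\ \frac{B_1}{\delta_n^2},\ \frac{B_2}{\delta_n^2}\Bigr).
$$

By (3), the left sides of the four hypotheses of Theorem 1 are

$$
\frac1{\delta_n}\Bigl(\frac{1+A_1}2-\varepsilon_n\Bigr),\qquad
\frac1{\delta_n}\Bigl(\frac{1+A_2}2-\varepsilon_n\Bigr),\qquad
\frac{B_1}{4\delta_n^2},\qquad \frac{B_2}{4\delta_n^2}.
$$

So the hypotheses say that $\mathbf p_n\to\mathbf p$. By Theorem 2 and scaling,

$$
\Bigl|\frac1nN_n^{(\alpha_n,\beta_n)}(\delta_n\xi+m_n)-F_{\mathbf p_n}(\xi)\Bigr|<\frac3n .
$$

By continuity, $F_{\mathbf p_n}(\xi)\to F_{\mathbf p}(\xi)$. ∎

## 4. By-products

Nothing in this section is needed for Theorem 1. Here we also use the standard facts that the zeros are simple and lie in $(-1,1)$, and that $P_n^{(\alpha,\beta)}(-x)=(-1)^nP_n^{(\beta,\alpha)}(x)$ [15].

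For $\alpha,\beta\ge0$, the total mass in Step 2 is exactly $n$. In physics this identity is known as the exactness of the supersymmetric WKB rule [2]. Together with Step 3, it locates every zero.

**Corollary 3.** *Let $n\ge2$ and $\alpha,\beta\ge0$. Cut $(r_-,r_+)$ at $n-1$ points into $n$ open intervals of equal mass. Then each interval contains exactly one zero of $P_n^{(\alpha,\beta)}$.*

*Proof.* Let $\kappa=\sqrt{1+2/S}$. Repeat Step 3 with $v=w\sin(\kappa\theta)$ on an interval of mass $1/\kappa$. In (7), the term $\frac S2(1-x^2)$ becomes $\frac S2(1-x^2-R)$, which is nonnegative by (4). So an open interval without zeros has mass at most $1/\kappa<1$. Each of our $n$ intervals has mass $1$ and hence contains a zero. There are only $n$ zeros. ∎

The next statement contains the limits of the extreme zeros in [4, Theorems 4.1–4.3], which concern three particular scalings.

**Corollary 4.** *Under the hypotheses of Theorem 1, the smallest and largest zeros of $\xi\mapsto P_n^{(\alpha_n,\beta_n)}(\delta_n\xi+m_n)$ tend to $a_2-2\sqrt{b_2}$ and $a_2+2\sqrt{b_2}$, respectively.*

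*Proof.* By symmetry it suffices to treat the largest zero $x^*$ of $P_n^{(\alpha_n,\beta_n)}$. Put $E=a_2+2\sqrt{b_2}$. Theorem 1 gives $F_{\mathbf p}\le1$, so $F_{\mathbf p}(\xi)<1$ for $\xi<E$. By Theorem 1 again, $\liminf\,(x^*-m_n)/\delta_n\ge E$.

For the upper bound, note that $Q$ is a concave quadratic, positive on $(r_-,r_+)$. Let $s\ge r_+$ be its larger root. We claim that $x^*\le s+2/S$.

- If $\alpha<0$, then $(1-r_+)^2\le-R(1)=4\alpha^2/S^2$. So $x^*<1\le r_++2/S$.
- If $\alpha\ge0$, suppose that $x^*>s$, and take $u>0$ on $(x^*,1)$. There $D^2u=-Qu>0$, so $(1-x^2)u'\ge Du(x^*)>0$. Then $u$ is unbounded as $x\to1$, which is impossible for $\alpha\ge0$.

By (5), (6) and scaling,

$$
\frac{4\,Q(\delta_n\xi+m_n)}{S^2\delta_n^2}=R_{\mathbf p_n}(\xi)+\frac{2\delta_n^2}{nB_1}\Delta_{\mathbf p_n}(\xi)\longrightarrow R_{\mathbf p}(\xi)
$$

coefficientwise. Hence $(s-m_n)/\delta_n\to E$. Finally, $S^2B_1=4n(n+\alpha)(n+\beta)/S\ge2n(n-1)$ and $B_1/\delta_n^2\to b_1$, so $S\delta_n\to\infty$. Therefore $\limsup\,(x^*-m_n)/\delta_n\le E$. ∎

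Because Theorem 2 is uniform in the parameters, it passes to the Laguerre polynomials.

**Corollary 5.** *For $n\ge2$, $\beta>-1$ and $\xi>0$, the number of zeros of $L_n^{(\beta)}$ in $(0,\xi]$ differs by at most $1+\beta^-$ from*

$$
\int_0^\xi\frac{\sqrt{\max\{4n(n+\beta)-(x-2n-\beta)^2,\ 0\}}}{2\pi x}\,dx .
$$

*Proof.* As $\alpha\to\infty$, we have $(-1)^nP_n^{(\alpha,\beta)}(2\xi/\alpha-1)\to L_n^{(\beta)}(\xi)$ [15, (5.3.4)], so the zeros converge. Rescaled with $\delta=2/\alpha$ and $m=-1$, the vector $\mathbf q$ tends to

$$
\mathbf p=\bigl(n+\beta,\ 2n+\beta,\ n(n+\beta),\ n(n+\beta)\bigr).
$$

Here $\Delta_{\mathbf p}(x)=nb_1x$, so $nf_{\mathbf p}$ is the stated integrand. Theorem 2 and continuity give the bound when $\xi$ is not a zero. Right-continuity gives it at the zeros. ∎

For $\beta>0$, the normalized zero distribution and the corresponding Marchenko–Pastur law therefore differ by at most $2/n$ on every interval. Dinh and Vu [5, Corollary 2.6] obtained the bound $C(1+n/\beta)\sqrt{(\log n)/n}$ for this quantity.
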